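# Quantum Chaos in Grover's Algorithm with One-Qubit Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun (quant-ph/0110037) asked whether the interactions that a quantum algorithm needs can cause quantum chaos. For Grover's search and the quantum Fourier transform he found no level repulsion, but a numerical sign of chaos in the angles between perturbed states. I consider $k$ Grover iterations on $n$ qubits, with random one-qubit rotations of size $\epsilon$ between the gates and $\log 2k=o(n\epsilon^2)$. I prove that the level spacing distribution converges to that of the circular unitary ensemble if and only if $k\to\infty$. The eigenvectors then obey the Porter–Thomas law. The rotations alone give a Poisson spectrum, so the repulsion comes from the oracle and diffusion gates. The angles, in contrast, are for both algorithms asymptotically those produced by commuting gates.

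&nbsp;

Unwanted couplings between qubits can make a quantum register chaotic, as Georgeot and Shepelyansky observed [1]. Braun [2] asked whether the couplings that carry out an algorithm can do the same. He found highly degenerate spectra for Grover's algorithm [3] and the quantum Fourier transform (QFT), and traced their seemingly random eigenvectors to this degeneracy. One signature of chaos survived his analysis: the distribution of angles between perturbed states, a test due to Schack, D'Ariano and Caves [4]. A recent review still quotes it as evidence of hypersensitivity [5].

Later, Pomeransky, Zhirov and Shepelyansky found a chaotic phase of Grover's algorithm with static couplings between qubits [6]. Dowarah et al. studied systematic errors in its one- and two-qubit gates, and observed unitary random matrix statistics in the resulting effective Hamiltonian [7]. Maity and Lakshminarayan observed such statistics for operators from Shor's algorithm [8]. In these works the evidence for random matrix statistics is numerical, and in [6,7] the errors themselves couple the qubits. I know of no earlier proof of such statistics for Grover's algorithm.

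In this work I give a proof in a model where the oracle and the diffusion gate are the *only* interactions. The errors are Braun's one-qubit rotations, and their size may tend to zero.

The mechanism resembles that of a billiard with point scatterers [9], whose spectrum is expected to stiffen as scatterers are added [10]. The Poisson statistics of the uncoupled qubits is a version of the local random energy phenomenon [11]. I follow the usual order of universality proofs, a local law and then a Gaussian comparison [12]. The local law uses a discrete form of the method of characteristics [13]. The Gaussian model is the chain of random compressions behind the bead process [14], for which I use Metcalfe's kernel and adapt his saddle point analysis [15].

Let me first fix the criteria. For an $N\times N$ unitary matrix, multiply the eigenphases by $N/2\pi$, so that the $N$ spacings between neighbors have mean one. For the circular unitary ensemble (CUE) these unfolded levels converge to the sine process, the determinantal process with kernel

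$$\frac{\sin\pi(u-v)}{\pi(u-v)}. \tag{1}$$

Its spacing law is the Gaudin distribution $P_2$. The intensities $y=N|\langle x|\psi\rangle|^2$ of a CUE eigenvector $\psi$ have the limiting Porter–Thomas density $e^{-y}$ [16]. These are the standard signatures of chaos without time reversal symmetry [17].

Now consider Grover's algorithm. Let $N=2^n$, let $\xi$ be the marked string, and let $|+\rangle=H|0\rangle$, where $H$ is the Hadamard transform. Put

$$O=1-2|\xi\rangle\langle\xi|,\qquad D=2|+\rangle\langle+|-1,\qquad U_G=(DO)^pH, \tag{2}$$

with $p=\lfloor\pi/4\theta\rfloor$ and $\sin\theta=N^{-1/2}$. The operator $DO$ rotates the plane of $|+\rangle$ and $|\xi\rangle$ by $2\theta$, and equals $-1$ on its orthogonal complement.

The spectrum of $U_G$ follows at once. For $\xi\ne0$ the vectors $|0\rangle,|+\rangle,|\xi\rangle,H|\xi\rangle$ span a subspace invariant under $H$, $D$ and $O$. On its complement $U_G=(-1)^pH$, so $N-4$ eigenvalues are exactly $\pm1$. Up to errors $O(N^{-1/2})$, the four vectors are orthonormal and $U_G$ maps

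$$|0\rangle\mapsto|\xi\rangle\mapsto(-1)^pH|\xi\rangle\mapsto-(-1)^p|+\rangle\mapsto-|0\rangle. \tag{3}$$

The other four eigenvalues therefore tend to $e^{\pm i\pi/4}$ and $e^{\pm3i\pi/4}$. Thus $U_G$ is asymptotically an eighth root of the identity, which corrects the order six reported in [2].

To lift the degeneracy, let $V(\varphi)=\bigotimes_{j=1}^n e^{i\varphi_jY_j}$, where $Y_j$ is the Pauli matrix of qubit $j$. Put $V_l=V(\varphi_l)$, with all angles $\varphi_{lj}$ independent and uniform on $[-\epsilon/2,\epsilon/2]$. The operator of $k$ noisy iterations is

$$W=V_0\,D\,V_1\,O\,V_2\cdots D\,V_{2k-1}\,O\,V_{2k}. \tag{4}$$

It differs from the perturbed algorithm of [2] in having an error layer after each gate, and in omitting the initial $H$, which only prepares the input. That factor would hide the effect. Indeed $V(\varphi)H$ is an involution, so all but $O(k)$ eigenvalues of $WH$ equal $\pm1$.

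**Theorem.** *Let $k=k(n)\ge1$ and $0<\epsilon=\epsilon(n)\le1$ satisfy*

$$\frac{n\epsilon^2}{\log 2k}\to\infty, \tag{5}$$

*and let $\xi$ be arbitrary.*

*(a) If $k\to\infty$, the unfolded levels of $W$, seen from a uniformly random reference phase, converge in law to the sine process. The empirical distribution of the $N$ spacings converges weakly, in probability, to $P_2$.*

*(b) If $k\to\infty$ and $\psi$ is chosen uniformly from an orthonormal eigenbasis of $W$, the empirical distribution of $N|\langle x|\psi\rangle|^2$, $x\in\{0,1\}^n$, converges weakly, in probability, to $e^{-y}dy$.*

*(c) If $k\not\to\infty$, the spacing distribution does not converge to $P_2$. If $D$ and $O$ are deleted from (4), the unfolded levels, seen from a random phase, converge to the Poisson process for every $k$ satisfying (5).*

For fixed $\epsilon$, part (a) covers every diverging $k=N^{o(1)}$, including every diverging number of iterations that is at most polynomial in $n$.

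The proof starts in the eigenbasis of the errors. Put $m=2k$ and $\gamma=n\epsilon^2$. By (5), eventually $1/\epsilon\le\sqrt n$, and $e^{-c\gamma}$ is smaller than any fixed power of $1/m$. Constants $c,C>0$ may depend on parameters that are held fixed. "With high probability" means with probability tending to one. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

For $\sigma\in\{\pm1\}^n$ let $|\sigma\rangle=\bigotimes_j(|0\rangle+i\sigma_j|1\rangle)/\sqrt2$. Then $V(\varphi)|\sigma\rangle=e^{i\sigma\cdot\varphi}|\sigma\rangle$ and $\langle\sigma|0\rangle=N^{-1/2}$. Also $|x\rangle=V(-\pi x/2)|0\rangle$ and $|+\rangle=V(-\frac\pi4,\dots,-\frac\pi4)|0\rangle$. Dropping the irrelevant sign $(-1)^k$ and moving all rotations to the right gives

$$W=(1-2v_1v_1^\dagger)\cdots(1-2v_mv_m^\dagger)\,V(\Theta),\qquad v_l=V(\Phi_l)|0\rangle. \tag{6}$$

Here $\Theta=\varphi_0+\dots+\varphi_m$, and $\Phi_l$ is $\varphi_0+\dots+\varphi_{l-1}$ plus a deterministic vector.

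Let $\vartheta$ be an independent uniform reference phase. The unfolded levels of $V(\Theta)$ are

$$\lambda_\sigma=\frac N{2\pi}(\sigma\cdot\Theta-\vartheta)\bmod N,\qquad \lambda_\sigma\in(-N/2,N/2].$$

The levels $x_b$ of $W$ are defined in the same way. For $L\ge1$ call $I=\{\sigma:|\lambda_\sigma|\le L\}$ the *window*. Call an $r$-tuple of strings *balanced* if each of the $2^r$ sign patterns occurs in at least $2^{-r-1}n$ coordinates. By Chernoff's bound, only a fraction $Ce^{-cn}$ of all $r$-tuples is unbalanced.

**Lemma 1.** *For fixed $r$, the expected number of unbalanced $r$-tuples of distinct strings in $I$ is at most*

$$C(L/\epsilon)^r\,(e^{-cn}+L/N). \tag{7}$$

*The levels $\lambda_\sigma$ converge in law to the Poisson process of intensity one.*

*Proof.* Given $\vartheta$, any $d$ linearly independent strings lie in $I$ with probability at most $(CL/\epsilon N)^d$. To see this, choose $d$ coordinates with a nonsingular minor and condition on the other $\Theta_j$. The remaining $\Theta_j$ are independent, with densities at most $1/\epsilon$ modulo $2\pi$, and a nonsingular integer matrix preserves Haar measure on the torus.

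From an unbalanced tuple select a basis of its span, of size $d$. The span contains at most $2^d$ sign vectors, so each basis belongs to at most $C$ tuples. Unbalanced bases contribute the first term of (7).

If the basis is balanced, the tuple contains a further sign vector $\sum_a\alpha_a\sigma_a$. Since all patterns occur, $\sum|\alpha_a|=\sum\alpha_a^2=1$, so this vector is some $-\sigma_a$. Both $\pm\sigma_a$ can lie in $I$ only if $2\vartheta$ is within $4\pi L/N$ of $2\pi\mathbb Z$. This gives the second term.

Now take a balanced tuple and $0\neq t\in\mathbb Z^r$. At least $cn$ entries of $\sum_at_a\sigma_a$ have modulus $|t|_1$. Since $|\operatorname{sinc}x|=|\sin x/x|\le(1+x^2/3)^{-1/2}$, the $t$-th Fourier coefficient of the joint law of the phases $\sigma_a\cdot\Theta$ has modulus at most

$$(1+\epsilon^2|t|_1^2/12)^{-cn/2}\le(1+c'\gamma|t|_1^2)^{-r}.$$

The sum over $t\ne0$ tends to zero, so the joint density tends uniformly to the uniform one. Together with (7) for fixed $L$, this shows that all factorial moments converge to those of the Poisson process. ∎

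This already gives (c). Its second assertion is part of Lemma 1. For the first, pass to a subsequence with constant $m$. By (6) and interlacing, the numbers of levels of $W$ and $V(\Theta)$ in any interval differ by at most $m$. If $V(\Theta)$ has no level in an interval of length $(m+1)s$, then $W$ has none in one of its $m+1$ equal parts. Hence

$$\liminf\ \mathbb P(\text{no }x_b\text{ in }[0,s])\ge\frac{e^{-(m+1)s}}{m+1}.$$

The probability on the left equals $1-\mathbb E\,N^{-1}\sum_b\min(s_b,s)$, where $s_b$ are the spacings. If their distribution converged to $P_2$, it would tend to the hole probability of the sine process. That is $\exp[-(1+o(1))\pi^2s^2/8]$ as $s\to\infty$ [18], a contradiction for large $s$.

From now on $m\to\infty$ and $L=m^{20}$. Since $\mathbb E|I|=2L$, I restrict to the event $|I|\le L^2$. Each reflection couples to the window through a vector of phases,

$$c_l(\sigma)=e^{i\sigma\cdot\Phi_l},\qquad\sigma\in I.$$

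This vector depends on only $n$ angles, but its moments are nearly those of independent phases. Let $\mathcal F_l$ be generated by $\vartheta,\Theta,\Phi_1,\dots,\Phi_l$. For a sequence $h=h(n)\to\infty$, call a vector $c$ of phases *fresh* given a $\sigma$-field $\mathcal F$ if

$$\Big|\mathbb E\Big[\prod_{\sigma\in I}c(\sigma)^{t_\sigma}\,\Big|\,\mathcal F\Big]\Big|\le m^{-h}\qquad\text{for all }t\in\mathbb Z^I,\ 0<|t|_1\le h. \tag{8}$$

**Lemma 2.** *If $h$ grows slowly enough, then with high probability every $c_l$ is fresh given $\mathcal F_{l-1}$.*

*Proof.* Fix $h$ first. By Lemma 1 we may assume that all tuples of at most $h$ distinct strings in $I$ are balanced. This event belongs to $\mathcal F_0$. On it, $w=\sum t_\sigma\sigma$ has at least $2^{-h-1}n$ nonzero integer entries for every $t$ in (8).

Condition on $\vartheta$, on $\varphi_{l-1}+\varphi_l$ and on all other layers. This refines $\mathcal F_{l-1}$. The angles $\varphi_{l-1,j}$ are then independent and uniform on intervals of lengths $\ell_j=\epsilon-|\varphi_{l-1,j}+\varphi_{lj}|$. The conditional expectation of $e^{iw\cdot\Phi_l}$ has modulus $\prod_j|\operatorname{sinc}(w_j\ell_j/2)|$.

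The $\ell_j$ are independent and $\mathbb P(\ell_j<\delta\epsilon)=\delta^2$. Take $\delta^2=2^{-h-4}$. Except on an event of probability $e^{-cn}$, fewer than $2^{-h-2}n$ of them are below $\delta\epsilon$. The product is then at most $e^{-c\gamma}$ for all $t$ at once.

By Markov's inequality, with high probability the exceptional event has conditional probability at most $e^{-cn/2}$ given $\mathcal F_{l-1}$, for all $l\le m$. This proves (8) for fixed $h$, and therefore for a slowly growing $h$. ∎

On the $\mathcal F_{l-1}$-event that $c_l$ is not fresh, replace it by independent uniform phases, and include these in $\mathcal F_l$. With high probability nothing changes, and (8) now always holds.

A polynomial of fixed degree in $c$ and $\bar c$ has $m^{O(1)}$ terms, so (8) transfers two standard facts about independent phases. First, Khintchine's inequality for quadratic forms gives, for $\mathcal F$-measurable $X$ and fixed even $\nu$,

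$$\big|\mathbb E[c^\dagger Xc-\operatorname{Tr}X\mid\mathcal F]\big|\le m^{-2}\|X\|_2,\qquad \mathbb E\big[|c^\dagger Xc-\operatorname{Tr}X|^\nu\mid\mathcal F\big]\le C_\nu\|X\|_2^\nu. \tag{9}$$

Second, take finitely many $\mathcal F$-measurable vectors $u$ of bounded length whose largest entries tend to zero. By the method of moments, the forms $u^\dagger c$ are asymptotically jointly complex Gaussian, with the same covariances as for a standard complex Gaussian $c$. The moment comparison also holds jointly for several consecutive $c_l$: in each monomial, apply (8) to the last vector with a nonzero exponent.

The next estimate controls the levels outside the window. For $f$ on $(-N/2,N/2]$ write $\hat f(t)=\int f(\lambda)e^{-2\pi it\lambda/N}d\lambda$.

**Lemma 3.** *For $l\ne l'$ one has $\mathbb E|v_l^\dagger v_{l'}|^2\le e^{-c\gamma}$. For all $l,l'$ and $\beta=\Phi_{l'}-\Phi_l$,*

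$$\mathbb E\Big|\sum_\sigma f(\lambda_\sigma)e^{i\sigma\cdot\beta}-\delta_{ll'}\!\int\! f\Big|^2\le C\!\int\!|f|^2+Ce^{-c\gamma}\sup_t|\hat f(t)|^2, \tag{10}$$

*where the sum runs over all $N$ strings.*

*Proof.* We have $v_l^\dagger v_{l'}=\prod_j\cos\beta_j$. For $l\neq l'$, $\mathbb E\cos^2\beta_j\le(1+\operatorname{sinc}\epsilon)/2$, which proves the first claim.

The sum in (10) equals

$$\sum_{t\in\mathbb Z}\hat f(t)e^{-it\vartheta}\prod_j\cos(t\Theta_j+\beta_j).$$

Its terms are orthogonal in $\vartheta$. The term $t=0$ equals $\int f$ if $l=l'$, and is covered by the first claim otherwise. The layer $\varphi_m$ occurs in $\Theta$ but not in $\beta$. So for $t\ne0$ the product has mean square at most $[(1+|\operatorname{sinc}t\epsilon|)/2]^n$.

This bound is at most $e^{-c\gamma t^2}$ for $|t|\le1/\epsilon$. It is at most $e^{-cn}$ for the $O(n^{3/2})$ further values with $|t|<n/\epsilon$. For $|t|\ge n/\epsilon$ it is at most $e/N$, and $\sum|\hat f(t)|^2=N\int|f|^2$. ∎

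I can now replace the reflections by linear constraints. Let $\Lambda=\operatorname{diag}(\lambda_\sigma)$ on $\mathbb C^I$. Let $G_l(z)$, $\operatorname{Im}z>0$, be the resolvent of the compression of $\Lambda$ to $\{c_1,\dots,c_l\}^\perp$, extended by zero. Put $S_l=\operatorname{Tr}G_l$. Thus $G_0=(\Lambda-z)^{-1}$, and the Schur complement formula gives

$$G_l=G_{l-1}-\frac{G_{l-1}c_lc_l^\dagger G_{l-1}}{c_l^\dagger G_{l-1}c_l},\qquad\|G_l-G_{l-1}\|_1\le\frac1{\operatorname{Im}z}. \tag{11}$$

The fraction is read as zero if $G_{l-1}c_l=0$. The bound follows from $\operatorname{Im}G=(\operatorname{Im}z)\,G^\dagger G$.

For a unitary $U$ define

$$M_U(z)=a\,\frac{U+\zeta}{U-\zeta},\qquad a=\frac{i\pi}N,\qquad\zeta=e^{i\vartheta+2\pi iz/N}.$$

A level $x$ of $U$ gives the eigenvalue $\frac\pi N\cot\frac{\pi(x-z)}N$ of $M_U$. So $\operatorname{Tr}M_U$ is the Stieltjes transform of the periodically extended unfolded spectrum.

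**Lemma 4.** *Let $\Pi$ project onto $\mathbb C^I$. For fixed $z$, in probability,*

$$\operatorname{Tr}M_W(z)-S_m(z)\to0,\qquad\|\Pi M_W(z)\Pi-G_m(z)\|_1\to0. \tag{12}$$

*Proof.* Let $\mathbf v$ have columns $v_l$, and let $\Gamma$ be the strictly upper triangular part of $\mathbf v^\dagger\mathbf v$. By induction on $m$, the product of reflections in (6) is $1-\mathbf v(\frac12+\Gamma)^{-1}\mathbf v^\dagger$ [19]. Put $\mathbf b=\sqrt N\,\mathbf v$ and $M_0=M_{V(\Theta)}$. Woodbury's identity gives

$$M_W=M_0-(M_0-a)\,\mathbf b\,\hat g^{-1}\mathbf b^\dagger(M_0+a),\qquad\hat g=\mathbf b^\dagger M_0\mathbf b-i\pi(\Gamma-\Gamma^\dagger). \tag{13}$$

Likewise, with $\mathbf c=\Pi\mathbf b$ and $g=\mathbf c^\dagger G_0\mathbf c$,

$$G_m=G_0-G_0\mathbf c\,g^{-1}\mathbf c^\dagger G_0$$

whenever $g$ is invertible. Since $M_0'=M_0^2-a^2$, the two traces are $\operatorname{Tr}M_0-\operatorname{Tr}\hat g^{-1}\hat g'$ and $S_0-\operatorname{Tr}g^{-1}g'$. The estimates below hold in probability.

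The function $f(\lambda)=\frac\pi N\cot\frac{\pi\lambda}N\,\mathbf 1_{|\lambda|>L}$ has $\int f=0$ and $\int f^2\le2/L$. Its Fourier coefficients are the Dirichlet integrals $-2i\int_{\pi L/N}^{\pi/2}\cot u\,\sin2tu\,du$, which are uniformly bounded. By (10), the strings outside $I$ contribute $O(L^{-1/2})$, in root mean square, to $\operatorname{Tr}M_0$ and to each entry of $\hat g$ at $z=0$.

Moving $z$ in a bounded set changes each of these terms by $O(\lambda_\sigma^{-2})$, with expected sum $O(1/L)$. Inside $I$ the entries of $M_0$ and $G_0$ differ by $O(L/N^2)$. The matrix $\Gamma$ is negligible by Lemma 3. Using Cauchy's estimate for the derivative, we get

$$\operatorname{Tr}M_0-S_0\to0,\qquad\|\hat g-g\|+\|\hat g'-g'\|=O(mL^{-1/2})=O(m^{-9}).$$

Next apply (10) to the indicator of $[-m^3,m^3]$. The Gram matrix of the $c_l$ restricted to those levels is $2m^3\mathbf 1+O(m^{5/2})$ in norm. Hence $\operatorname{Im}g\ge cm^{-3}$. It follows that $\|g^{-1}\|=O(m^3)$ and $\|\hat g^{-1}-g^{-1}\|=O(m^{-3})$.

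Finally $\|G_0\mathbf c\|_2^2=m\sum_{\sigma\in I}|\lambda_\sigma-z|^{-2}=O(m)$, which also bounds $\|g'\|_1$. Inserting these estimates in the formulas above proves (12). ∎

The central step is to show that the constraints keep the level density uniform down to a large constant number of spacings, and that they spread out the eigenvectors. Each constraint acts approximately like a shift of $z$ by $i/\pi$. I therefore use the points $z_j=ij/\pi$, with $j$ a positive integer.

**Lemma 5.** *There are constants $C,J_0$ such that, for integers $J_0\le J\le m$, with probability at least $1-C/J-o(1)$,*

$$|S_l(z_j)-i\pi|\le j^{-1/4}\qquad\text{for all }0\le l\le m,\quad J+m-l\le j\le m^2. \tag{14}$$

*Moreover, $\max_\sigma\operatorname{Im}G_{m-d}(i)_{\sigma\sigma}\to0$ in probability for each fixed $d\ge0$.*

*Proof.* Apply (10) to $\mathbf 1_{|\lambda|\le L}/(\lambda-z)$. This gives $\mathbb E|S_0(z)-i\pi|^2\le C/\operatorname{Im}z$ for $\operatorname{Im}z\ge1$ and $|z|\le10m^2$. By the mean value inequality for analytic functions, the same bound holds for the supremum over a dyadic segment of the imaginary axis. Chebyshev's inequality, summed over the segments, shows that with high probability

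$$|S_0(z_j)-i\pi|\le\tfrac14j^{-1/4}\qquad(m\le j\le m^2). \tag{15}$$

Assume this event. By (11), $|S_l(z_j)-S_0(z_j)|\le\pi m/j$, so (14) holds for $j\ge m^{3/2}$.

Let $\tau$ be the first $l$ at which (14) fails, or $\infty$ if there is none. Fix $(l,j)$ in the range of (14) with $j<m^{3/2}$. Follow the path $(t,u)=(t,j+l-t)$, $0\le t\le l$, which stays in that range.

For one step, on the event $\tau>t$, write $G=G_t(z_{u-1})$, $S=\operatorname{Tr}G$ and $c=c_{t+1}$. The function $y\operatorname{Im}S_t(iy)$ increases and $y^{-1}\operatorname{Im}S_t(iy)$ decreases. Hence, at heights comparable to $u$,

$$\operatorname{Im}S_t\le C,\qquad|S_t'|\le C/u,\qquad|S_t''|\le C/u^2.$$

In particular $|S-i\pi|\le Cu^{-1/4}$ and $\|G\|_2^2\le C/u$. Comparing (14) at $u$ and at $u+\lceil u^{7/8}\rceil$ improves the bound on the derivative:

$$|\operatorname{Tr}G^2|=|S_t'(z_{u-1})|\le C\big(u^{-1/4}u^{-7/8}+u^{7/8}u^{-2}\big)\le Cu^{-9/8}. \tag{16}$$

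Let $X$ be either the identity or $|\sigma\rangle\langle\sigma|$. Put $\mu=u^{-3/2}$ in the first case and $\mu=u^{-2}$ in the second. Define

$$T=\operatorname{Tr}XG^2,\qquad A=c^\dagger GXGc-T,\qquad B=c^\dagger Gc-S.$$

In both cases $|T|\le C\mu u^{1/2}$ and $\|GXG\|_2\le C\mu$. By (9), the conditional $L^\nu$ norms of $A$ and $B$ are $O(\mu)$ and $O(u^{-1/2})$. Since $z_{u-1}-z_u=1/(i\pi)$, the resolvent identity and (11) give

$$\Delta_t:=\operatorname{Tr}X\big[G_{t+1}(z_{u-1})-G_t(z_u)\big]=\frac T{i\pi}-\frac{T+A}{S+B}+O(\mu u^{-1/2}).$$

The second fraction is always $O(1/u)$, by (11). The event $|B|>1$ has probability at most $C_\nu u^{-\nu/2}$ for every $\nu$, so its contribution is negligible. Off this event,

$$\frac{T+A}{S+B}=\frac TS+\frac AS-\frac{TB}{S^2}+O\big(|AB|+|T||B|^2\big).$$

Using (9) once more,

$$\big|\mathbb E[\Delta_t\mid\mathcal F_t]\big|\le C|T|u^{-1/4}+C\mu u^{-1/2}, \tag{17}$$

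and $\Delta_t-\mathbb E[\Delta_t\mid\mathcal F_t]$ has conditional $L^\nu$ norm at most $C_\nu\mu$. Let $Z_{l,j}$ be the sum of these martingale differences along the path, each multiplied by $\mathbf 1_{\tau>t}$.

Take $X=1$. By (16), the drift (17) is $O(u^{-11/8})$. Its sum over $u>j$ is $O(j^{-3/8})$, which is at most $\frac14j^{-1/4}$ if $J_0$ is large. Burkholder's inequality bounds the $L^4$ norm of $Z_{l,j}$ by $C(\sum_{u>j}u^{-3})^{1/2}\le C/j$.

If $\tau=l$ and (14) fails at $j$, then (15) forces $|Z_{l,j}|\ge\frac12j^{-1/4}$. This has probability at most $Cj^{-3}$. At most $j$ values of $l$ occur for each $j$, and $\sum_{j\ge J}j^{-2}\le C/J$. This proves (14).

Now take $X=|\sigma\rangle\langle\sigma|$, $l=m-d$, $j=\lceil\sqrt m\,\rceil$ and $J=\lfloor\sqrt m/2\rfloor$. The initial value of the diagonal entry is $O(1/m)$. Since $|T|\le Cu^{-2}$, the total drift is $O(j^{-5/4})$. The $L^\nu$ norm of $Z_{l,j}$ is $O(j^{-3/2})$.

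A union bound over the at most $m^{40}$ strings, with $\nu$ large, gives $\max_\sigma|G_l(z_j)_{\sigma\sigma}|\le Cj^{-5/4}$ with high probability. Monotonicity of $y\operatorname{Im}G_l(iy)_{\sigma\sigma}$ then gives $\operatorname{Im}G_l(i)_{\sigma\sigma}\le Cj^{-1/4}$. ∎

The last few constraints can now be made Gaussian. Write $G^\circ=G_{m-d}$ and $S^\circ=S_{m-d}$. Let $\tilde S$ be the function $S_m$ obtained when the last $d$ vectors $c_l$ are replaced by independent standard complex Gaussian vectors.

**Lemma 6.** *For fixed $d$, the values of $S_m$ and of $\tilde S$ at finitely many points of the upper half-plane are tight and have the same subsequential limit laws.*

*Proof.* Let $Q(z)$ be the $d\times d$ matrix $c_l^\dagger G^\circ(z)c_{l'}$ formed with the last $d$ vectors. Then $S_m=S^\circ-\operatorname{Tr}Q^{-1}Q'$, and the same formula holds in the Gaussian model.

Take $R=j/\pi$ large but fixed. By (14), $S^\circ(iR)$ is close to $i\pi$ with probability close to one. Since $S^\circ$ maps the upper half-plane to itself, it is tight at every point.

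In both models the entries of $Q(iR)-S^\circ(iR)\mathbf 1$ have conditional mean square at most $C\operatorname{Im}S^\circ(iR)/R$. So $\operatorname{Im}Q(iR)\ge1$ with probability close to one. Since $\operatorname{Im}Q(z)\ge c(z,R)\operatorname{Im}Q(iR)$, the inverse $Q(z)^{-1}$ is tight. It remains to compare the conditional laws of $Q$ and $Q'$ given $\mathcal F_{m-d}$.

Write $G^\circ(z)=\sum_bu_bu_b^\dagger/(y_b-z)$. The part with $|y_b|>R$, and its derivative, have squared Hilbert–Schmidt norm at most $C\operatorname{Im}S^\circ(iR)/R$. In both models this part contributes its trace times $\mathbf 1$, up to $O(R^{-1/2})$ in probability.

There are at most $2R\operatorname{Im}S^\circ(iR)$ other terms. Their eigenvectors satisfy

$$|u_b(\sigma)|^2\le(1+R^2)\operatorname{Im}G^\circ(i)_{\sigma\sigma},$$

which tends to zero uniformly in $\sigma$ by Lemma 5. By freshness, the overlaps $u_b^\dagger c_l$ are asymptotically independent standard complex Gaussians. In the Gaussian model they are exactly so. Let $n\to\infty$ and then $R\to\infty$. ∎

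Given $\mathcal F_{m-d}$, the poles of $\tilde S$ are the eigenvalues of $\operatorname{diag}(y_b)$ compressed to a Haar random complex subspace of codimension $d$. We may assume the $y_b$ distinct, after an arbitrarily small perturbation. Metcalfe [15] proved that the eigenvalues of such a compression form a determinantal process with kernel

$$K(u,v)=\sum_{b:\,y_b>u}\frac{(y_b-u)^{d-1}}{(d-1)!}\,\frac{\partial^d}{\partial v^d}\prod_{b'\ne b}\frac{v-y_{b'}}{y_b-y_{b'}}. \tag{18}$$

For $v>u$ he writes minus the sum over $y_b<u$. This is the same, because the sum over all $b$ vanishes by Lagrange interpolation. His limit theorem takes $d$ proportional to the dimension, whereas here $d$ must be allowed to grow arbitrarily slowly.

**Lemma 7.** *Suppose $d\to\infty$ and $S^\circ(d\,\omega)\to i\pi$ locally uniformly for $\operatorname{Im}\omega>0$. Then $K$ converges locally uniformly to (1).*

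*Proof.* Let $P(w)=\prod_b(w-y_b)$, and by continuity assume $P(u)\neq0$. In (18), express the derivative by Cauchy's formula on a circle centered at $u$ and enclosing $v$. The sum over $b$ becomes a sum of residues of $(z-u)^{d-1}/[(w-z)P(z)]$.

Evaluate it on a contour running from $u+i\infty$ to $u-i\infty$, which meets the real axis only at $u$ and the circle at two points $w_\pm$. Accounting for the pole $z=w$ gives

$$K=\frac d{2\pi i}\int_{w_-}^{w_+}\frac{(w-u)^{d-1}}{(w-v)^{d+1}}\,\mathrm dw+\frac d{(2\pi i)^2}\oint\!\mathrm dw\!\int\!\mathrm dz\,\frac{(z-u)^{d-1}P(w)}{(w-v)^{d+1}P(z)(w-z)}. \tag{19}$$

The first integral is taken along the right arc.

Put $F(\omega)=d^{-1}\log P(u+d\,\omega)-\log\omega$. In the upper half-plane,

$$F'(\omega)=-S^\circ(u+d\,\omega)-1/\omega\ \to\ -i\pi-1/\omega.$$

So $F$ has a simple critical point $\omega_*\to i/\pi$. Up to an additive constant, $\operatorname{Re}F$ converges with all derivatives to $\pi\operatorname{Im}\omega-\log|\omega|$.

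In the variable $\omega$, choose the circle $|\omega|=|\omega_*|$. For the other contour take the imaginary axis, with a $C^1$-small deformation between heights $1/2\pi$ and $2/\pi$ that makes it pass through $\omega_*$. Reflect this deformation in the real axis. Then $w_\pm=u\pm id/\pi+o(d)$, and the first term of (19) is

$$\frac1{2\pi i(u-v)}\left[\Big(\frac{w-u}{w-v}\Big)^d\right]_{w_-}^{w_+}\ \to\ \frac{\sin\pi(u-v)}{\pi(u-v)}.$$

With $w=u+d\,\omega$ and $z=u+d\,\omega'$, the second term is at most

$$C\oint\!\int\frac{e^{d\,\operatorname{Re}[F(\omega)-F(\omega')]}}{|\omega'|\,|\omega-\omega'|}\,|\mathrm d\omega|\,|\mathrm d\omega'|. \tag{20}$$

The function $\operatorname{Re}F$ is symmetric under conjugation. On the upper halves of the two contours,

$$\operatorname{Re}[F(\omega)-F(\omega_*)]\le-c|\omega-\omega_*|^2,\qquad\operatorname{Re}[F(\omega')-F(\omega_*)]\ge c\min(\rho^2,|\rho|),$$

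where $\rho=\log(\operatorname{Im}\omega'/\operatorname{Im}\omega_*)$. On compact subsets of the upper half-plane, both bounds follow from $F'(\omega_*)=0$ and the explicit limit. The first extends to the real axis because $|P(x+iy)|$ increases with $|y|$. The second extends to $0$ and $i\infty$ because $\operatorname{Re}F(iy)$ is convex in $\log y$.

The contours cross transversally, so (20) is $O(d^{-1/2})$. All estimates are uniform for bounded $u$ and $v$. ∎

*Proof of (a).* Analytic functions with nonnegative imaginary part on the upper half-plane, bounded at one point by a given constant, form a compact family. Their locally uniform convergence implies vague convergence of the representing measures. By Lemmas 4 and 6, for each fixed $d$ the random functions $\operatorname{Tr}M_W$ and $\tilde S$ are tight and have the same subsequential limit laws. This remains true for some sequence $d\to\infty$ that grows slowly enough.

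Apply (14) with $J=d$. With high probability $|S^\circ(z_j)-i\pi|\le j^{-1/4}$ for $2d\le j\le m^2$. By Vitali's theorem the hypothesis of Lemma 7 holds in probability. Locally uniform convergence of the kernels implies convergence of the determinantal processes. So the poles of $\tilde S$, and hence the levels $x_b$, converge in law to the sine process.

To pass to a single realization, take continuous compactly supported functions $f$ on $(0,\infty)$ and $\chi$ on $\mathbb R$, with $\int\chi=1$. For the ordered, periodically extended levels put

$$A_R=\frac1R\int_0^R\sum_b\chi(x_b-t)\,f(x_{b+1}-x_b)\,dt.$$

This is a bounded continuous functional of the configuration. Its average over $\vartheta$ is exactly $N^{-1}\sum_bf(s_b)$. Therefore

$$\limsup\ \mathbb E\Big|\frac1N\sum_bf(s_b)-\int f\,dP_2\Big|\le\mathbb E_{\rm sine}\Big|A_R-\int f\,dP_2\Big|.$$

The right side tends to zero as $R\to\infty$, because the sine process is ergodic [20]. Since $P_2$ has total mass one, weak convergence follows. ∎

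I turn to the eigenvectors. By (a), the levels in any fixed interval are simple with high probability. Their eigenvectors are thus fixed up to a phase, and the degeneracy artefact found in [2] cannot occur.

*Proof of (b).* Let $\psi$ be a unit eigenvector with level in $[0,1)$. Then $\psi\psi^\dagger\le2\operatorname{Im}M_W(i)$. Together, the two statements in (12) show that the weight of $\psi$ outside $I$ tends to zero. Lemma 5 with $d=0$, and (12), show that $\max_\sigma|\psi(\sigma)|\to0$.

Let $\mathcal H$ be generated by $\vartheta$, $\varphi_1,\dots,\varphi_{m-1}$ and $\varphi_0+\varphi_m$. The window and the operator $V_0^{-1}WV_0$ are $\mathcal H$-measurable. So is its eigenvector $\psi'=V_0^{-1}\psi$, after a choice of phase, and $|\psi'(\sigma)|=|\psi(\sigma)|$. The proof of Lemma 2, applied to the pair $\varphi_0,\varphi_m$, shows that $c(\sigma)=e^{i\sigma\cdot\varphi_0}$ is fresh given $\mathcal H$, with high probability. Moreover

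$$\sqrt N\,\langle x|\psi\rangle=\sum_\sigma\psi'(\sigma)\,e^{i\pi\sigma\cdot x/2}\,c(\sigma). \tag{21}$$

Choose $x$ and $x'$ independently and uniformly. The functions $e^{i\pi\sigma\cdot x/2}$ of $x$ are orthonormal, so the terms outside $I$ are negligible. By freshness, the two amplitudes (21) at $x$ and $x'$ are asymptotically jointly complex Gaussian with unit variances. Their covariance is

$$\sum_{\sigma\in I}|\psi(\sigma)|^2e^{i\pi\sigma\cdot(x-x')/2}.$$

Its mean square over $x$ is $\sum_{\sigma\in I}|\psi(\sigma)|^4\to0$. Thus the two intensities converge to independent exponential variables. Every bounded continuous empirical average of the intensities therefore has the right limiting mean and vanishing variance.

This applies to each of the levels in $[0,1)$. Their number has mean one and converges in law to a variable of mean one, so it is uniformly integrable. Hence the expected number of them whose eigenvector misses $e^{-y}dy$ by a fixed tolerance tends to zero. Since $\vartheta$ is uniform, this number equals the expected fraction of such vectors in the whole eigenbasis. ∎

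It remains to explain the angles seen in [2]. There a uniformly random unit vector $\psi$ is propagated by two perturbed circuits $U'$ and $U''$, and the angle $\alpha$ is obtained from $\cos\alpha=|\langle U'\psi|U''\psi\rangle|$. For any unitary $X$, the fourth moments of the real or complex sphere give

$$\mathbb E\big|\langle\psi|X|\psi\rangle-N^{-1}\operatorname{Tr}X\big|^2\le2/N.$$

Braun's perturbed search is $U'=(DO)V_1\cdots(DO)V_pH$. Each $DO$ is $-1$ plus an operator of rank two. So $U'$ differs from $(-1)^pV(\Theta')H$ by rank at most $2p$, where $\Theta'$ is the sum of its error angles. This changes $\operatorname{Tr}U'^\dagger U''$ by at most $8p=O(\sqrt N)$. Hence, for arbitrary error angles,

$$\langle U'\psi|U''\psi\rangle=\prod_{j=1}^n\cos(\Theta_j''-\Theta_j')+O(N^{-1/2}) \tag{22}$$

in root mean square over $\psi$.

The leading term would be the same if the oracle and the diffusion gate were deleted. It also accounts, for large $n$, for both shapes found in [2]. If every layer is $V(\varphi)$ or $V(-\varphi)$, the product takes at most $p+1$ values, which produces separate peaks. If the layers are independent, the logarithm of its modulus is a sum of $n$ independent terms, which produces a single smooth peak.

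The QFT behaves in the same way. In its standard circuit each qubit meets exactly one Hadamard gate. Every matrix element is therefore a single term of modulus $N^{-1/2}$. An error $\eta_{jj'}$ in the controlled phase between qubits $j<j'$ multiplies that term by $e^{i\eta_{jj'}x_jy_{j'}}$. Here $x$ is the input string and $y$ is the output string before bit reversal. Consequently, again in root mean square,

$$\langle U'\psi|U''\psi\rangle=\frac1{N^2}\sum_{x,y}\exp\Big[i\sum_{j<j'}(\eta''_{jj'}-\eta'_{jj'})\,x_jy_{j'}\Big]+O(N^{-1/2}). \tag{23}$$

The leading term is exactly the overlap produced by commuting diagonal gates acting on the uniform state of $2n$ qubits. To this accuracy, the angles cannot distinguish either algorithm from an integrable circuit.

*In summary*, the interactions built into Grover's algorithm do cause quantum chaos once one-qubit errors have lifted the degeneracy. Under (5), the errors alone give Poisson statistics. With the oracle and the diffusion gate, CUE spacings appear exactly when the number of iterations diverges, and the eigenvectors then follow the Porter–Thomas law. The angle distribution, the one sign of chaos left open in [2], is reproduced by commuting gates for both algorithms.

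The theorem does not reach the full search length $k\sim\sqrt N$, and it makes no claim about the level statistics of the perturbed QFT. Its errors may vanish on each qubit, but they exceed what a successful search tolerates [21].

&nbsp;

[1] B. Georgeot and D. L. Shepelyansky, Phys. Rev. E **62**, 3504 (2000).

[2] D. Braun, Phys. Rev. A **65**, 042317 (2002); quant-ph/0110037.

[3] L. K. Grover, Phys. Rev. Lett. **79**, 325 (1997).

[4] R. Schack, G. M. D'Ariano and C. M. Caves, Phys. Rev. E **50**, 972 (1994).

[5] A. Lakshminarayan and K. Życzkowski, arXiv:2604.12267.

[6] A. A. Pomeransky, O. V. Zhirov and D. L. Shepelyansky, quant-ph/0403138.

[7] S. Dowarah, C. Zhang, V. Khemani and M. H. Kolodrubetz, arXiv:2406.10344.

[8] K. Maity and A. Lakshminarayan, quant-ph/0604111.

[9] P. Šeba, Phys. Rev. Lett. **64**, 1855 (1990).

[10] T. Shigehara and T. Cheon, chao-dyn/9702009.

[11] H. Bauke and S. Mertens, Phys. Rev. E **70**, 025102 (2004); C. Borgs, J. Chayes, S. Mertens and C. Nair, Random Struct. Algorithms **34**, 217 (2009).

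[12] L. Erdős and H.-T. Yau, *A Dynamical Approach to Random Matrix Theory* (AMS, 2017).

[13] P. von Soosten and S. Warzel, arXiv:1906.10677.

[14] J. Najnudel and B. Virág, arXiv:1904.00848.

[15] A. P. Metcalfe, Probab. Theory Relat. Fields **155**, 303 (2013); arXiv:1105.1272, Sec. 1.4.

[16] M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004); F. Haake, *Quantum Signatures of Chaos* (Springer, 1991).

[17] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[18] H. Widom, J. Approx. Theory **77**, 51 (1994).

[19] C. Puglisi, SIAM J. Sci. Stat. Comput. **13**, 723 (1992).

[20] A. Soshnikov, Russ. Math. Surv. **55**, 923 (2000).

[21] D. Shapira, S. Mozes and O. Biham, Phys. Rev. A **67**, 042301 (2003).
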